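\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\newtheorem{assumption}{Assumption}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tA}{\widetilde A}
\newcommand{\tU}{\widetilde U}

\title{Polynomial-Time Rare-Event Simulation for Boundary Crossings\\ of Arbitrary Multivariate L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we consider the probability $p$ that some coordinate of a $d$-dimensional L\'evy process crosses a time-dependent boundary before a given horizon. We construct an importance sampling algorithm that estimates $p$ to relative error $\varepsilon$ in time polynomial in $d$, $1/\varepsilon$, $\log(1/p)$ and the logarithm of a scale parameter. Nothing is assumed about the tails, the small jumps or the dependence between coordinates, and the boundaries are arbitrary Borel functions. The analysis rests on two inequalities that hold with absolute constants for all L\'evy processes. We also prove that the cost must grow almost linearly in $\log(1/p)$, and that the intersection of two crossing events can require exponentially more work.
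\end{abstract}

\section{INTRODUCTION}

In this paper, we show that one algorithm estimates rare boundary-crossing probabilities in polynomial time for all L\'evy processes. Given a L\'evy process $X=(X_1,\dots,X_d)$, a horizon $T$ and boundaries $g_1,\dots,g_d$, the target is
\begin{equation}\label{eq:p}
p=\P(A),\qquad A=\{X_i(t)>g_i(t)\text{ for some }i\le d\text{ and some }t\in(0,T]\}.
\end{equation}
Examples include the ruin of one of several dependent lines of business, the breach of a double barrier, and the exit of a process from a polytope.

Two obstacles stand in the way of such an algorithm. The first is that provably efficient estimators are usually designed around a large deviations description of the event, which depends on the tails. Exponential tilting is the standard tool for light tails \cite{Sieg}, although it can fail when there are competing scenarios \cite{GW}. Heavy tails need different methods \cite{BJZ,BG}. Under regular variation, the sample-path large deviations of \cite{RBZ} identify the number of big jumps that cause the event, and \cite{CBRZ} turns this into a strongly efficient algorithm for random walks and compound Poisson processes. The work closest to ours is that of Wang and Rhee \cite{WR20,WR23}, who reach processes with infinite activity. They treat one-dimensional processes with regularly varying tails of index greater than one, under a quantitative continuity condition on the marginal laws. More general events and processes are proposed as future work in \cite{WR20}. For a general L\'evy measure, however, there is no sharp asymptotic description to build on. The event may be caused by a few big jumps, by many moderate ones, by a collective drift, or by a mixture of these. Even for i.i.d.\ sums, the distribution-free bounds of \cite{HK} determine a tail probability only up to its square.

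The second obstacle is that the path cannot be simulated. One can replace the small jumps by a Gaussian process \cite{AR,CR}, but the available error bounds for this step, such as those in \cite{Dia,GM}, control the absolute error. To make that error smaller than $p$, they call for a number of jumps that grows like a power of $1/p$. Similarly, dynamic programming gives the tail of a sum of arbitrary independent integer variables to small relative error \cite{Dyer,GKM,LS}, but at a cost polynomial in the number of summands. Here that number is infinite. Even for compound Poisson processes it is exponential in $\log(1/p)$ in the regularly varying regime.

We remove both obstacles by proving two inequalities that hold for every L\'evy process. The first (Theorem~\ref{thm:shift}) says that shifting a threshold by a small explicit amount changes a tail probability by a factor close to one, even if the law has no density. It implies that a number of jumps polynomial in $\log(1/p)$, together with a Gaussian process, reproduces $p$ to small \emph{relative} error. The second (Theorem~\ref{thm:max}) says that a crossing during $(\tau/2,\tau]$ is at most logarithmically more likely than an exceedance at the best fixed time. Its proof covers the crossing event by a short list of tail events of sums, from which we sample by dynamic programming. The resulting estimator (Theorem~\ref{thm:main}) uses no large deviations input. To our knowledge, it is the first polynomial-time approximation scheme for \eqref{eq:p} that requires no assumption on the L\'evy measure. Theorem~\ref{thm:lower} shows that neither the dependence on $\log(1/p)$ nor the restriction to unions of crossing events can simply be dropped.

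Several ingredients are borrowed. The estimator for a union is that of Karp, Luby and Madras \cite{KLM}; a related mixture over locations is used for Gaussian fields in \cite{ABL}. Sampling from an enlarged event by dynamic programming is due to Dyer \cite{Dyer}, and rounding on a geometric grid of probabilities comes from \cite{GKM,LS}. Combining a coupling with a change of measure and H\"older's inequality is a standard route to Harnack inequalities \cite{FYW}. We also use the Gaussian coupling of Zaitsev \cite{Z86} and the debiasing scheme of Rhee and Glynn \cite{RG}.

Our result is a complexity theorem. We chose the parameters to keep the proofs short, and the resulting polynomial has degree above one hundred. Where the algorithms of \cite{WR20,WR23} apply, they remain the practical choice.

The paper proceeds as follows. Section~\ref{sec:prelim} collects notation and known results, and Section~\ref{sec:algo} describes the algorithm. Section~\ref{sec:analysis} states the theorems, whose proofs are in the appendices. Section~\ref{sec:examples} gives examples.

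\section{PRELIMINARIES}\label{sec:prelim}

We write $C$ and $c_0$ for positive absolute constants that may change from line to line, and $\|\cdot\|_2$ for the $L^2$ norm. Generating triplets use the cutoff $\one\{|x|\le1\}$. Probability spaces are complete, so that crossing events for Borel boundaries are measurable. As in \cite{WR20}, estimators $Z_n$ of probabilities $p_n$ are called unbiased and \emph{strongly efficient} if $\E Z_n=p_n$ and $\E Z_n^2=O(p_n^2)$.

Let $W$ be a real L\'evy process with triplet $(c,\sigma^2,\mu)$. For $\tau,N>0$ define
\begin{equation}\label{eq:scales}
h(\tau,N)=\inf\{y\ge0:\ \tau\mu(|x|>y)\le N\},\qquad
\Sigma(\tau,N)^2=\tau\Big(\sigma^2+\int \big(x^2\wedge h(\tau,N)^2\big)\,\mu(dx)\Big).
\end{equation}
Let $\beta(\tau,N)$ be the mean at time $1$ of $W$ after its jumps of modulus greater than $h(\tau,N)$ are deleted. Both $h$ and $\Sigma$ are nondecreasing in $\tau$ and nonincreasing in $N$. Moreover,
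\begin{equation}\label{eq:hfacts}
\tau\mu(|x|>h)\le N\qquad\text{and}\qquad \Sigma^2\ge Nh^2 .
\end{equation}
The second inequality holds because $\tau\mu(|x|\ge h)\ge N$ whenever $h>0$.

The first result we need is the change of measure for L\'evy processes. The formula for the moments follows from the exponential formula for Poisson random measures.

\begin{result}[Theorems 33.1 and 33.2 of \cite{Sato}]\label{res:com}
Let $k\ge2$ and $a\in\R$, and let $\varphi$ satisfy $|\varphi|\le1/k$ and $\int\varphi^2d\mu<\infty$. Let $W'$ have triplet $\big(c+a\sigma^2+\int_{|x|\le1}x\varphi\,d\mu,\ \sigma^2,\ (1+\varphi)\mu\big)$. On $[0,t]$, the law of $W'$ has a density $D$ with respect to the law of $W$, and
\[
\log\E D^k=t\Big(\tfrac12k(k-1)a^2\sigma^2+\int\big((1+\varphi)^k-1-k\varphi\big)d\mu\Big).
\]
\end{result}

For $|y|\le 1/k$ we have $(1+y)^k-1-ky\le2k^2y^2$. For $x\geq 0$ and $\eta>0$ we have $x^{1-1/k}\le\eta^{-1/k}(x+\eta)$. H\"older's inequality therefore gives, for all $z$,
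\begin{equation}\label{eq:holder}
\P(W'(t)>z)\le\exp\Big(2kt\Big(a^2\sigma^2+\int\varphi^2d\mu\Big)\Big)\,\eta^{-1/k}\,\big(\P(W(t)>z)+\eta\big).
\end{equation}

\begin{result}[\cite{Z86}; see Section 3 of \cite{Z02}]\label{res:zaitsev}
Let $\xi$ be an infinitely divisible vector in $\R^d$ whose L\'evy measure is concentrated on $\{\|x\|\le\rho\}$. For every $y>0$, one can couple $\xi$ with a Gaussian vector $\xi'$ of the same mean and covariance so that
\[
\P(\|\xi-\xi'\|>y)\le Cd^2\exp\big(-y/(Cd^2\rho)\big).
\]
\end{result}

We also use the Bernstein and Chernoff bounds in the following standard forms.

\begin{result}\label{res:conc}
(a) If $\xi$ is a centered real L\'evy process with jumps of modulus at most $h$, and $\operatorname{Var}\xi(t)\le v$, then
\[
\P\Big(\sup_{s\le t}|\xi(s)|>x\Big)\le2\exp\Big(-\min\Big\{\frac{x^2}{4v},\frac{3x}{4h}\Big\}\Big).
\]
(b) Let $S$ be the sum of a nonnegative constant, of independent variables with values in $[0,h]$, and of the points of an independent Poisson process on $[0,h]$. If $0<\E S<\infty$, then $\P(S<\E S/2)\le\exp(-\E S/(8h))$.
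\end{result}

\section{THE ALGORITHM}\label{sec:algo}

\subsection{The Rare Event $A$ and the Process $X(t)$}

Let $X$ be any L\'evy process in $\R^d$, with L\'evy measure $\nu$. Let $g_i:(0,T]\to(-\infty,\infty]$ be any Borel functions, and define $A$ and $p$ by \eqref{eq:p}. The quantities \eqref{eq:scales} for the coordinate $X_i$ are denoted by $h_i,\Sigma_i,\beta_i$. The scale parameter of the problem is
\[
\kappa=\sup_{0<t\le T}\ \frac Tt\,\P\big(X_i(s)>g_i(s)\text{ for some }i\text{ and some }s\in(0,t]\big).
\]
Only $\log(1+\kappa)$ will enter the running time, and $\kappa$ is easy to bound. Suppose that $g_i\ge a_i>0$. Let $m_i$ and $V_i$ be the mean and variance at time $1$ of $X_i$ after its jumps of modulus greater than $a_i$ are deleted. Then
\begin{equation}\label{eq:kappa}
\kappa\le T\sum_{i\le d}\Big(\nu(|x_i|>a_i)+\frac{4V_i}{a_i^2}+\frac{2|m_i|}{a_i}\Big).
\end{equation}
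Indeed, if $2t|m_i|<a_i$, then a crossing by time $t$ needs either a deleted jump or a centered fluctuation larger than $a_i/2$, and Kolmogorov's inequality applies. In particular, $\kappa=O(T)$ for a fixed process and boundaries that are at least $1$.

We next specify how the algorithm reads its input. A \emph{box} is a set $K=\{x:|x_i|\le y_i\text{ for all }i\}$ with $y_i\in[0,\infty]$ and $\nu(K^c)<\infty$. We write $X^K$ for $X$ with its jumps outside $K$ deleted. The upper $u$-quantile of a variable $\zeta$ is $\inf\{z:\P(\zeta>z)\le u\}$.

\begin{assumption}[Computational model]\label{ass:model}
Real arithmetic, elementary functions, the normal quantile function and uniform sampling have unit cost, and so do the following calls.
\begin{enumerate}
\item[(O1)] Given $i,\tau,N$, return $h_i(\tau,N)$.
\item[(O2)] Given a box $K$, return $\nu(K^c)$, and the means and covariances of the coordinates $X^K_i(1)$ with $y_i<\infty$.
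\item[(O3)] Given a box $K$ with $\nu(K^c)>0$, an index $i$ and $u\in(0,1)$, return a random vector whose $i$th coordinate is the upper $u$-quantile of $x_i$ under $\nu(\cdot\,|K^c)$. When $u$ is uniform, this vector has law $\nu(\cdot\,|K^c)$.
\item[(O4)] Given $i$, an interval $I\subset(0,T]$ and a slope $b$, return $\inf_{t\in I}(g_i(t)-bt)$.
\end{enumerate}
\end{assumption}

This is a convention on cost and places no restriction on the law of $X$. For $d=1$, calls (O1)--(O3) evaluate the tails of $\nu$, their inverses and two truncated moments. The same functions suffice when the coordinates are independent. We never sample an increment of $X$.

\subsection{The Approximating Process}

The algorithm has one parameter, an integer $L\ge\max\{L_0,d\}$, where $L_0$ is a large absolute constant. Set
\[
\eta=e^{-L},\qquad M=L^9,\qquad N=L^{36},\qquad \tau_r=2^{r-L}T\quad(0\le r\le L).
\]
Divide $(0,T]$ into the \emph{blocks} $D_0=(0,\tau_0]$ and $D_r=(\tau_{r-1},\tau_r]$, $1\le r\le L$. The block $D_0$ is a single \emph{cell}, and every other block is cut into $M$ cells of equal length. Let
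\[
h_{ir}=h_i(\tau_r,N),\qquad K_r=\{x:|x_i|\le h_{ir}\text{ for all }i\}.
\]

Let $J(t)$ be the sum, over all $r$, of the jumps of $X$ that occur in $D_r\cap(0,t]$ and lie outside $K_r$. By \eqref{eq:hfacts}, each block contains at most $dN\le L^{37}$ such jumps on average. The process $Y=X-J$ is independent of $J$, and on $D_r$ it has the increments of $X^{K_r}$.

Let $G$ be a continuous process, independent of $J$, that starts at $0$ and is linear on every cell. Its increments over the cells are independent Gaussian vectors with the same means and covariances as those of $Y$. We simulate
\[
\tX=J+G .
\]
Number the pairs $(i,I)$, where $i\le d$ and $I$ is a cell other than $D_0$, by $\ell=1,\dots,\ell_*$. Thus $\ell_*\le L^{11}$. For $\ell=(i,I)$ put
\[
\tA_\ell=\{\tX_i(t)>g_i(t)\text{ for some }t\in I\},\qquad \tA=\bigcup_\ell\tA_\ell .
\]
Since $\tX$ is piecewise linear, these events are decided exactly by one call to (O4) for each coordinate and each linear piece.

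\subsection{Importance Sampling Strategy and Construction of the Estimator}

We cover each $\tA_\ell$ by a tail event of a sum. The cover uses a coarser threshold than $h_{ir}$, namely
\[
h'_{ir}=h_i(\tau_r,L^4),\qquad \beta'_{ir}=\beta_i(\tau_r,L^4),\qquad u'_{ir}=\frac{\Sigma_i(\tau_r,L^4)}{64\sqrt L}.
\]
For $\ell=(i,I)$ with $I=(s,s']\subset D_r$, define
\begin{gather*}
\tU_\ell=\tX_i(s)+\sum_{t\in I}\Delta J_i(t)\one\{\Delta J_i(t)>h'_{ir}\},\qquad
\gamma_\ell=\inf_{t\in I}\big(g_i(t)-\beta'_{ir}(t-s)\big),\\
E_\ell=\{\tU_\ell+3u'_{ir}>\gamma_\ell\}.
\end{gather*}
In words, we credit the process with all its big upward jumps in the cell, ignore its big downward jumps there, and compare it with the lowest point of the drift-adjusted boundary.

Lemma~\ref{lem:table} below supplies events $\bar E_\ell\supset E_\ell$ whose probabilities $\bar p_\ell$ are known exactly. With $\bar p=\sum_\ell\bar p_\ell$, the importance sampling distribution is the mixture
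\[
\mathbb Q(\cdot)=\sum_\ell\frac{\bar p_\ell}{\bar p}\,\P(\cdot\,|\bar E_\ell).
\]
A path drawn from component $\ell$ scores $\bar p$ if $\ell$ is the first index for which $\tA_\ell$ occurs, and scores $0$ otherwise. Algorithm~\ref{alg} averages these scores.

\begin{algorithm}[htb]
\caption{Estimation of $p=\P(A)$}\label{alg}
\begin{algorithmic}[1]
\Require an integer $L\ge\max\{L_0,d\}$
\For{$\ell=1,\dots,\ell_*$}
\State Construct $\bar E_\ell$ and compute $\bar p_\ell$ by Lemma~\ref{lem:table}
\EndFor
\State Let $\bar p=\sum_\ell\bar p_\ell$. If $\bar p=0$, \textbf{return} $Z_L=0$
\For{$j=1,\dots,L^{24}$}
\State Sample $\ell$ with probability $\bar p_\ell/\bar p$, and then $\tX$ from $\P(\cdot\,|\bar E_\ell)$
\State Let $H_j=1$ if $\tA_\ell$ occurs and none of $\tA_1,\dots,\tA_{\ell-1}$ does; otherwise let $H_j=0$
\EndFor
\State \textbf{return} $Z_L=\bar p\,L^{-24}\sum_jH_j$
\end{algorithmic}
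\end{algorithm}

\subsection{Sampling from $\P(\cdot\,|\bar E_\ell)$}

The event $\bar E_\ell$ is obtained by rounding the summands and partial sums of $\tU_\ell$ upwards. We enlarge the probability space by auxiliary uniform variables where needed.

\begin{lemma}\label{lem:table}
For each $\ell$ there is an event $\bar E_\ell\supset E_\ell$ with $\bar p_\ell=\P(\bar E_\ell)\le e\,(\P(E_\ell)+\eta)$. One can compute $\bar p_\ell$, and sample $\tX$ from $\P(\cdot\,|\bar E_\ell)$, in expected time $L^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a function of some underlying random variables. A \emph{table} for $\zeta$ consists of a variable $\bar\zeta\ge\zeta$ with finitely many values in $\R\cup\{\infty\}$, a list of their probabilities, and a procedure that samples the underlying variables given the value of $\bar\zeta$. The table has \emph{loss} at most $\lambda$ if
\[
\P(\bar\zeta>x)+\eta\le e^\lambda\big(\P(\zeta>x)+\eta\big)\qquad\text{for all }x\in\R .
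\]
Put $\alpha=L^{-39}$ and $n=8L^{37}$. We use three operations.

\emph{Rounding.} Suppose that $\zeta=f(V)$, where $V$ is uniform and $f$ is nonincreasing. Let $v_j=\min\{1,(1+\alpha)^j\alpha\eta\}$. Set $\bar\zeta=\infty$ if $V\le v_0$, and $\bar\zeta=f(v_{j-1})$ if $V\in(v_{j-1},v_j]$. If $f(v_{j-1})>x$, then $\P(\zeta>x)\ge v_{j-1}$. Hence
\[
\P(\bar\zeta>x)\le\max\{\alpha\eta,\ (1+\alpha)\P(\zeta>x)\}.
\]
This table has loss at most $\alpha$ and $O(L/\alpha)$ entries. Conditional sampling amounts to drawing $V$ from the appropriate intervals. The variable of an existing table also has the form $f(V)$, where $V$ is its rank with ties broken uniformly. So any table can be reduced to $O(L/\alpha)$ entries at an extra loss of $\alpha$.

\emph{Sums.} Given independent tables for $\zeta_1$ and $\zeta_2$, we get a table for $\zeta_1+\zeta_2$ by listing all pairs of entries. The losses add. To see this, apply the defining inequality to $\bar\zeta_1$ conditionally on $\bar\zeta_2$, and then to $\bar\zeta_2$ conditionally on $\zeta_1$. To sample, choose a pair given its sum and call the two procedures.

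\emph{Compound Poisson sums.} Consider a Poisson number, with mean at most $L^{37}$, of i.i.d.\ terms of the form $f(V)$. Add the terms one at a time, rounding each term and each partial sum. This gives tables of loss at most $2n\alpha$ for the sums of $0,1,\dots,n$ terms. Mix them with the Poisson weights, and assign the value $\infty$ when the count exceeds $n$. That event has probability at most $e^{-n}\le\alpha\eta$, so it adds at most $\alpha$ to the loss. After one more rounding, the loss is at most $(2n+2)\alpha$. A count conditioned to exceed $n$ can be sampled by inversion in expected time $O(n)$, and its mean is $O(n)$.

Now $\tU_\ell$ is the sum of the normal variable $G_i(s)$ and at most $L+2$ independent compound Poisson sums. These come from the intervals $D_0,\dots,D_{r-1}$, $(\tau_{r-1},s]$ and $I$. Each of their terms is a nondecreasing function of the $i$th coordinate of a jump, so by (O3) it has the form $f(V)$. Adding these sums in turn and rounding after each addition, we obtain a table $\bar U_\ell\ge\tU_\ell$ with loss at most $\alpha+(L+2)(2n+3)\alpha\le1$.

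Put $\bar E_\ell=\{\bar U_\ell>\gamma_\ell-3u'_{ir}\}$. The bound on $\bar p_\ell$ follows from the bound on the loss; if $\gamma_\ell=\pm\infty$, then $\bar E_\ell=E_\ell$. The construction involves $L^{O(1)}$ tables of size $L^{O(1)}$.

The sampling procedure returns $G_i(s)$, and the numbers and values of the jumps of $J$ in the intervals above. Given these, the jump times are uniform in their intervals and the jumps after $s'$ have their original law. The process $G$ is determined by a Gaussian vector of dimension $L^{O(1)}$, conditioned on one linear functional. All of these can be sampled in expected time $L^{O(1)}$.
\end{proof}

\section{ANALYSIS OF THE ALGORITHM}\label{sec:analysis}

We first state the guarantee for Algorithm~\ref{alg}, then the two inequalities behind it, and then the lower bounds.

\subsection{Efficiency of $Z_L$}

The following is our main result. It is proved in Appendix~\ref{app:main}, together with its corollary.

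\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $L_0$ with the following property. For every dimension $d$, every L\'evy process in $\R^d$, every horizon $T$, all Borel boundaries and every integer $L\ge\max\{L_0,d\}$, Algorithm~\ref{alg} has expected running time at most $L^C$ in the model of Assumption~\ref{ass:model}, and
\begin{equation}\label{eq:main}
\|Z_L-p\|_2\le\frac{Cp}{L}+(1+\kappa)e^{-L/2}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $p>0$ and $\kappa<\infty$.
\begin{enumerate}
\item[(a)] Given $\varepsilon\in(0,1)$ and a bound $\bar\kappa\ge\kappa$, but no information on $p$, there is an algorithm that with probability at least $3/4$ returns an estimate within $\varepsilon p$ of $p$, in time polynomial in $d$, $1/\varepsilon$, $\log(1+\bar\kappa)$ and $\log(1/p)$.
\item[(b)] For every integer $L\ge\max\{L_0,d\}$ there is an unbiased estimator $Z_L^*$ of $p$ whose standard deviation is at most $9$ times the right side of \eqref{eq:main}. For every $\theta\in(0,1)$, its running time is at most $(L/\theta)^C$ with probability at least $1-\theta$.
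\end{enumerate}
\end{corollary}

If $L\ge2\log((1+\kappa)/p)$, then $\E(Z_L^*)^2\le Cp^2$. Thus $Z_L^*$ is strongly efficient along any sequence of problems, with an absolute constant. For $Z_L^*$, unlike $Z_L$, we do not claim a finite expected running time.

\subsection{Distributional Properties of L\'evy Processes}

The first inequality replaces the continuity conditions of \cite{WR20,WR23}. It needs no hypothesis, because the size of the shift adapts to the process.

\begin{theorem}\label{thm:shift}
Let $W$ be any real L\'evy process. Let $\tau>0$, $L\ge1$, $\delta\in(0,1]$ and $N\ge2^{19}L\delta^{-4}$, and put $u=\delta\,\Sigma(\tau,N)/(64\sqrt L)$. Then, for all $t\in[\tau/2,\tau]$ and $z\in\R$,
\[
\P(W(t)>z-u)\le e^\delta\,\P(W(t)>z)+4e^{-L}.
\]
\end{theorem}

The second inequality compares a crossing with an exceedance at a fixed time.

\begin{theorem}\label{thm:max}
Let $W$ be any real L\'evy process, let $g$ be any Borel function, and let $\tau>0$. Put $q=\sup_{t\in(\tau/2,\tau]}\P(W(t)>g(t))$. Then
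\[
q\le\P\big(W(t)>g(t)\text{ for some }t\in(\tau/2,\tau]\big)\le Cq\log(e/q),
\]
where $C$ is an absolute constant and the right side is read as $0$ when $q=0$.
\end{theorem}

The logarithm cannot be improved. For Brownian motion and $g(t)=x\sqrt t$, the crossing probability is of order $x^2q$ as $x\to\infty$ \cite{Pick}. Both theorems are proved in Appendix~\ref{app:ineq}.

\subsection{Lower Bounds on the Cost}

Call an algorithm \emph{$\eta$-accurate} on a class of problems if, for each of them, its output lies within $(p+\eta)/4$ of the target probability $p$ with probability at least $2/3$. By Theorem~\ref{thm:main}, crossing events with bounded $d$ and $\kappa$ admit $\eta$-accurate algorithms of cost $(\log(1/\eta))^{O(1)}$.

\begin{theorem}\label{thm:lower}
Let $\eta>0$ be small enough, and let $X$ range over real compound Poisson processes with positive jumps and rate at most $1$.
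\begin{enumerate}
\item[(a)] Any $\eta$-accurate algorithm for $\P(\sup_{t\le1}X(t)>a)$, $a>0$, makes on some input an expected number of calls of at least $c_0\log(1/\eta)/\log\log(1/\eta)$.
\item[(b)] Any $\eta$-accurate algorithm for $\P(a<X(1)<a')$ makes on some input an expected number of calls of at least $c_0\eta^{-1/2}$.
\end{enumerate}
\end{theorem}

In (a) we have $\kappa\le1$, so the worst-case cost for crossing events lies between two powers of $\log(1/\eta)$. The event in (b) is the intersection of a crossing event for $X$ and one for $-X$. Thus unions of any number of crossing events are tractable, while the intersection of two is in general not. The proof is in Appendix~\ref{app:lower}.

\subsection{Sketch of Proof for Theorem~\ref{thm:main}}

Fix a coordinate and a block, and write $h$ and $\Sigma$ for its scales. By Results~\ref{res:zaitsev} and~\ref{res:conc}, we can couple $X$ and $\tX$ so that their distance is a small multiple of $\Sigma/\sqrt L$, outside an event of probability $L^{O(1)}e^{-L}$. This is possible because $h\le\Sigma/\sqrt N$. Theorem~\ref{thm:shift} shows that moving the boundary by that distance has a small relative effect on the crossing probability. Hence $\P(\tA)$ is close to $p$.

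It remains to see that the cover is not wasteful. The event $E_\ell$ counts slightly too many upward jumps and slightly too few downward jumps. Since the cell is short, this amounts to a small change in their intensities. By \eqref{eq:holder} and Theorem~\ref{thm:shift}, the probability of $E_\ell$ is then at most a constant times that of an exceedance at a fixed time, up to a negligible error. Therefore $\bar p$ is at most about $L^{11}p$. Each score lies in $[0,\bar p]$, so polynomially many replications suffice.

\section{EXAMPLES}\label{sec:examples}

\paragraph{Ruin with bounded jumps.} The event studied in \cite{WR20} is that a real L\'evy process with infinite activity reaches $na$ by time $n$, without any jump of size $nb$ or more. Its probability equals
\[
e^{-n\nu[nb,\infty)}\ \P\Big(\sup_{t\le n}X^{<nb}(t)\ge na\Big),
\]
where $X^{<nb}$ is $X$ with those jumps deleted. By the representation in \cite{PU}, this supremum is distributed as a sum of positive parts of conditionally independent variables. These variables have no atoms \cite[Theorem 27.4]{Sato}, so the supremum has no atom at $na>0$.

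Theorem~\ref{thm:main} therefore applies to $X^{<nb}$, with $\kappa=O(n)$ by \eqref{eq:kappa}. This holds for all $a,b>0$, including the case $a/b\in\mathbb Z$ excluded in \cite{WR20}. In the regularly varying setting of that paper, the probability decays polynomially, so the cost is polynomial in $\log n$. For lognormal, Weibull, light or irregular tails the algorithm is the same, and only the value of $\log(1/p)$ changes.

\paragraph{Exit from a polytope.} Let $X^0$ be a L\'evy process in any dimension, and consider its exit from the moving polytope $\{x:\langle w_i,x\rangle\le g_i(t),\ i\le d\}$. This is the event \eqref{eq:p} for $X_i=\langle w_i,X^0\rangle$. Given the calls of Assumption~\ref{ass:model} for $X$, the cost is polynomial in the number of faces. Discrete monitoring corresponds to $g_i=\infty$ outside the monitoring dates.

\paragraph{Infinite horizon.} Suppose that the boundaries are at least $1$, and that the first crossing occurs at a finite time greater than $t$ with probability $O(t^{-\epsilon})$ for some $\epsilon>0$. A horizon $T$ polynomial in $1/(\varepsilon p)$ then loses at most a fraction $\varepsilon$ of $p$. The cost depends on $T$ only through $\log(1+\kappa)=O(\log T)$, so it remains polynomial in $1/\varepsilon$ and $\log(1/p)$.

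\section{CONCLUSIONS}

Rare boundary crossings of L\'evy processes can be estimated in polynomial time in any dimension, whatever the tails and whatever the boundaries. The worst-case cost is polynomial in $\log(1/p)$, and no such guarantee is possible for intersections of crossing events. Two questions remain open here. One is the true degree of the polynomial. The other is whether exact unbiasedness can be combined with polynomial expected running time in this generality.

\appendix

\section{Proofs of Theorems~\ref{thm:shift} and~\ref{thm:max}}\label{app:ineq}

In this appendix, $W$ has triplet $(c,\sigma^2,\mu)$ and $\eta=e^{-L}$. We write $h,\Sigma,\beta$ for the quantities defined in and after \eqref{eq:scales}, evaluated at $(\tau,N)$.

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
If $\Sigma=0$ there is nothing to prove, so assume $\Sigma>0$. Put
\[
\chi(x)=\max\{-h,\min\{x,h\}\},\qquad v=t\Big(\sigma^2+\int\chi^2d\mu\Big),\qquad \theta=\frac{\delta}{8\sqrt{Lv}},\qquad k=\frac{4L}{\delta}.
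\]
Then $v\ge\Sigma^2/2$. By \eqref{eq:hfacts}, $v\ge2^{18}L\delta^{-4}h^2$. It follows that
\begin{equation}\label{eq:params}
k\theta h\le1,\qquad \frac{\theta v}{4}\ge u,\qquad \frac{v}{8h^2}\ge L,\qquad \frac{\theta v}{16h}\ge\frac4\delta ,
\end{equation}
where the last two ratios are infinite if $h=0$.

We construct a process $W'\ge W$ by three modifications. We add the drift $\theta\sigma^2$. We add independent positive jumps with intensity $\theta\chi(x)\mu(dx)$ on $(0,\infty)$. We delete each negative jump $x$ of $W$ independently with probability $\theta|\chi(x)|$. The added and deleted jumps are absolutely summable on $[0,t]$, because $\int(|x|\wedge1)|\chi|\,d\mu<\infty$. The process $W'$ is the one in Result~\ref{res:com} with $a=\theta$ and $\varphi=\theta\chi$. Since $2k\theta^2v=\delta/8$ and $\eta^{-1/k}=e^{\delta/4}$, inequality \eqref{eq:holder} gives
\begin{equation}\label{eq:tilt}
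\P(W'(t)>z)\le e^{3\delta/8}\big(\P(W(t)>z)+\eta\big).
\end{equation}

Next we bound the gain from below. We have $W'(t)-W(t)\ge S$, where $S$ is $\theta\sigma^2t$ plus the sum of $|\chi(x)|$ over the jumps added or deleted up to time $t$. Given $W$, the mean of $S$ is $\theta\hat v$, where
\[
\hat v=t\sigma^2+t\int_{(0,\infty)}\chi^2d\mu+\sum_{s\le t:\ \Delta W(s)<0}\chi(\Delta W(s))^2 .
\]
The variable $\hat v$ has mean $v$, and its random terms lie in $[0,h^2]$. By Result~\ref{res:conc}(b) and \eqref{eq:params}, $\P(\hat v<v/2)\le\eta$. On the event $\{\hat v\ge v/2\}$, the same result applied conditionally on $W$ gives
\[
\P(S<u\mid W)\le\exp\big(-\theta v/(16h)\big)\le e^{-4/\delta}\le\delta/4 .
\]
(If $h=0$, then $\hat v=v$ and $S=\theta v$ are constant.) Consequently,
\[
\P(W'(t)>z)\ge(1-\delta/4)\big(\P(W(t)>z-u)-\eta\big).
\]
We combine this with \eqref{eq:tilt} and $(1-\delta/4)^{-1}\le e^{\delta/3}$ to obtain
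\[
\P(W(t)>z-u)\le e^{\delta}\big(\P(W(t)>z)+\eta\big)+\eta\le e^\delta\,\P(W(t)>z)+4\eta .\qedhere
\]
\end{proof}

The next lemma is used for both Theorem~\ref{thm:max} and Theorem~\ref{thm:main}. Let $I=(s,s']\subset(\tau/2,\tau]$. For $t\in I$, define $\xi(t)$ by
\[
W(t)=W(s)+\beta(t-s)+\xi(t)+\sum_{s<t'\le t}\Delta W(t')\one\{|\Delta W(t')|>h\}.
\]
Thus $\xi$ is the centered contribution of the Gaussian part and the small jumps after time $s$. For a Borel function $g:I\to(-\infty,\infty]$, put
\[
U=W(s)+\sum_{t\in I}\Delta W(t)\one\{\Delta W(t)>h\},\qquad F=\sup_{t\in I}|\xi(t)|,\qquad \gamma=\inf_{t\in I}\big(g(t)-\beta(t-s)\big).
\]
The process $\xi$ is independent of $U$. For every $y\ge0$,
\begin{equation}\label{eq:cover}
W(t)+y>g(t)\text{ for some }t\in I\quad\Longrightarrow\quad U+F+y>\gamma .
\end{equation}

\begin{lemma}\label{lem:cover}
Suppose that $L\ge1$, $N\ge2^{19}L$, $M\ge16\sqrt{LN}$ and $s'-s\le\tau/M$. Put $u=\Sigma/(64\sqrt L)$ and $q=\sup_{t\in I}\P(W(t)>g(t))$. Then, for all integers $j\ge1$,
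\begin{align}
\P(U+ju>\gamma)&\le20\cdot5^j(q+\eta),\label{eq:U}\\
\P(F>ju)&\le2\exp\Big(-j\min\Big\{\frac{M}{2^{14}L},\ \frac{\sqrt{N/L}}{128}\Big\}\Big).\label{eq:F}
\end{align}
\end{lemma}

\begin{proof}
We have $\operatorname{Var}\xi(t)\le\Sigma^2/M$ on $I$, and the jumps of $\xi$ are bounded by $h\le\Sigma/\sqrt N$. So \eqref{eq:F} follows from Result~\ref{res:conc}(a). If $\Sigma=0$, then $F=0$.

For \eqref{eq:U}, fix $t\in I$ and let $W^\circ=U+\beta(t-s)+\xi(t)$. This variable contains the drift, the Gaussian part and the small jumps of $W$ up to time $t$. It also contains the jumps above $h$ up to time $s'$, and the jumps below $-h$ up to time $s$. Hence it has the law of $W'(t)$ in Result~\ref{res:com}, with $a=0$ and
\[
\varphi(x)=\frac{s'-t}{t}\,\one\{x>h\}-\frac{t-s}{t}\,\one\{x<-h\}.
\]
Here $|\varphi|\le2/M\le1/(2L)$, and $t\int\varphi^2d\mu\le4N/M^2$ by \eqref{eq:hfacts}. Taking $k=2L$ in \eqref{eq:holder}, we get for all $z$
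\[
\P(W^\circ>z)\le e^{16LN/M^2}e^{1/2}\big(\P(W(t)>z)+\eta\big)\le2\big(\P(W(t)>z)+\eta\big).
\]
Theorem~\ref{thm:shift} with $\delta=1$ gives
\[
\P(W(t)>z-u)+\eta\le5\big(\P(W(t)>z)+\eta\big).
\]
By Chebyshev's inequality, $\P(\xi(t)<-u)\le4096L/M\le1/2$. Since $\xi(t)$ is independent of $U$, these three facts yield
\begin{align*}
\P\big(U+ju>g(t)-\beta(t-s)\big)&\le2\,\P\big(W^\circ+(j+1)u>g(t)\big)\\
&\le4\big(\P(W(t)+(j+1)u>g(t))+\eta\big)\le4\cdot5^{j+1}(q+\eta).
\end{align*}
Finally, choose a sequence of times $t$ along which $g(t)-\beta(t-s)$ decreases to $\gamma$. The events on the left then increase to $\{U+ju>\gamma\}$, which proves \eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The lower bound is clear. For the upper bound, let $L\ge1$, and take $N=2^{19}L$ and $M=\lceil2^{16}L\rceil$. Cut $(\tau/2,\tau]$ into $M$ equal intervals. On each of them Lemma~\ref{lem:cover} applies, and \eqref{eq:F} gives $\P(F>ju)\le2e^{-4j}$.

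Decompose according to the least $j\ge1$ with $F\le ju$. By \eqref{eq:cover}, \eqref{eq:U} and the independence of $F$ and $U$, the probability of a crossing in one interval is at most
\[
\sum_{j\ge1}2e^{-4(j-1)}\cdot20\cdot5^j(q+\eta)\le C(q+\eta).
\]
Summing over the intervals gives the bound $CL(q+e^{-L})$. Take $L=\log(e/q)$ if $q>0$, and let $L\to\infty$ if $q=0$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the notation of Section~\ref{sec:algo}. Inequalities between powers of $L$ are understood for $L\ge L_0$. Put
\[
\delta=L^{-3},\qquad \Sigma_{ir}=\Sigma_i(\tau_r,N),\qquad u_{ir}=\frac{\delta\,\Sigma_{ir}}{64\sqrt L}.
\]
Then $h_{ir}\le L^{-18}\Sigma_{ir}$ by \eqref{eq:hfacts}. By monotonicity in $N$, we also have $h_{ir}\le h'_{ir}$ and $u_{ir}\le u'_{ir}$.

\medskip\noindent\emph{Step 1: coupling.} We construct $X$ and $\tX$ with the same $J$ so that the event
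\[
\Omega=\big\{|X_i(t)-\tX_i(t)|\le u_{ir}\ \text{ for all }i\le d,\ 1\le r\le L,\ t\in[\tau_{r-1},\tau_r]\big\}
\]
satisfies $\P(\Omega^c)\le L^{13}\eta$.

Consider a cell in $D_r$, where $r\ge0$. The increment of $Y$ over the cell is a Gaussian vector plus an independent compensated sum of jumps in $K_r$. This sum vanishes in the coordinates with $h_{ir}=0$. Divide each of its other coordinates by $h_{ir}$, so that the jumps have norm at most $\sqrt d\le\sqrt L$, and apply Result~\ref{res:zaitsev} with $y=L^4$. Keep the Gaussian part unchanged. This couples the increments of $Y$ and $G$ so that their $i$th coordinates differ by at most $L^4h_{ir}$ for all $i$, except with probability $CL^2\eta$.

Do this independently for the $L^{10}+1$ cells, and independently of $J$. Then fill in the path of $Y$ on each cell from its conditional law given its increment. The thresholds $h_{ir}$ are nondecreasing in $r$. So if all these couplings succeed, then at every cell endpoint $t\le\tau_r$,
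\[
|Y_i(t)-G_i(t)|\le2L^{14}h_{ir}\le2L^{-4}\Sigma_{ir}\le u_{ir}/2 .
\]

On a cell in $D_r$ with $r\ge1$, the centered increments of $Y_i$ have variance at most $\Sigma_{ir}^2/M$ and jumps bounded by $h_{ir}$. By Result~\ref{res:conc}(a), they stay within $u_{ir}/4$ of zero, except with probability $2\eta$. In that case $Y_i$ stays within $u_{ir}/2$ of its linear interpolation on the cell. A union bound gives
\[
\P(\Omega^c)\le C(L^{10}+1)L^2\eta+2L^{11}\eta\le L^{13}\eta .
\]

\medskip\noindent\emph{Step 2: $\P(\tA)$ is close to $p$.} For $1\le r\le L$ define
\[
A_{ir}(y)=\{X_i(t)+y>g_i(t)\text{ for some }t\in D_r\},\qquad A'=\bigcup_{i,r}A_{ir}(0).
\]
By the definition of $\kappa$, we have $0\le p-\P(A')\le\kappa2^{-L}$.

We can write $A_{ir}(y)=\{X_i(\tau_{r-1})+y+R>0\}$, where
\[
R=\sup_{t\in D_r}\big(X_i(t)-X_i(\tau_{r-1})-g_i(t)\big)\in[-\infty,\infty]
\]
is independent of $X_i(\tau_{r-1})$. Since $N\ge2^{19}L\delta^{-4}$, Theorem~\ref{thm:shift} applies conditionally on $R$, with $\tau=\tau_r$ and $t=\tau_{r-1}$. It gives
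\[
\P(A_{ir}(u_{ir}))\le e^\delta\P(A_{ir}(0))+4\eta,\qquad \P(A_{ir}(-u_{ir}))\ge e^{-\delta}\P(A_{ir}(0))-4\eta .
\]
As $\P(A_{ir}(0))\le p$, the event $A_{ir}(u_{ir})\setminus A_{ir}(-u_{ir})$ has probability at most $3\delta p+8\eta$.

On $\Omega$, we have $\bigcup_{i,r}A_{ir}(-u_{ir})\subset\tA\subset\bigcup_{i,r}A_{ir}(u_{ir})$. The same inclusions hold for $A'$. There are at most $L^2$ pairs $(i,r)$, so
\begin{equation}\label{eq:bias1}
|\P(\tA)-p|\le\frac{3p}{L}+(8L^2+L^{13})\eta+\kappa2^{-L}.
\end{equation}

\medskip\noindent\emph{Step 3: the cover.} Fix $\ell=(i,I)$ with $I=(s,s']\subset D_r$, and write $u'=u'_{ir}$. Apply Lemma~\ref{lem:cover} to $W=X_i$ and $g=g_i$, with $\tau=\tau_r$, $M=L^9$, and $L^4$ in the role of $N$. The quantities $u$ and $\gamma$ of the lemma are then $u'$ and $\gamma_\ell$, and $q\le p$. By \eqref{eq:F}, $\P(F>u')\le2\eta$.

Because $h'_{ir}\ge h_{ir}$, every jump of $X_i$ in $I$ that exceeds $h'_{ir}$ belongs to $J$. Hence $\tU_\ell-U=\tX_i(s)-X_i(s)$, and on $\Omega$ this has modulus at most $u'$.

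On $\tA_\ell\cap\Omega\cap\{F\le u'\}$, we have $X_i(t)+u'>g_i(t)$ for some $t\in I$. By \eqref{eq:cover}, $U+2u'>\gamma_\ell$, and so $E_\ell$ occurs. Therefore
\begin{equation}\label{eq:miss}
\P(\tA_\ell\setminus\bar E_\ell)\le\P(\tA_\ell\setminus E_\ell)\le(L^{13}+2)\eta .
\end{equation}
Conversely, $E_\ell\cap\Omega\subset\{U+4u'>\gamma_\ell\}$. By \eqref{eq:U}, $\P(E_\ell)\le C(p+\eta)+L^{13}\eta$. Lemma~\ref{lem:table} and $\ell_*\le L^{11}$ now give
\begin{equation}\label{eq:pbar}
\bar p\le CL^{11}(p+L^{13}\eta).
\end{equation}

\medskip\noindent\emph{Step 4: error and cost.} The events $B_\ell=\tA_\ell\setminus\bigcup_{\ell'<\ell}\tA_{\ell'}$ partition $\tA$, and
\[
\E Z_L=\sum_\ell\bar p_\ell\,\P(B_\ell\mid\bar E_\ell)=\sum_\ell\P(B_\ell\cap\bar E_\ell).
\]
By \eqref{eq:miss}, $0\le\P(\tA)-\E Z_L\le2L^{24}\eta$. The estimator averages $L^{24}$ independent variables with values in $[0,\bar p]$. By \eqref{eq:pbar}, its standard deviation is at most $\bar p/L^{12}\le C(p/L+L^{12}\eta)$. Together with \eqref{eq:bias1}, this gives
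\[
\|Z_L-p\|_2\le\frac{Cp}{L}+CL^{24}e^{-L}+\kappa2^{-L}\le\frac{Cp}{L}+(1+\kappa)e^{-L/2}.
\]

The algorithm uses Lemma~\ref{lem:table} $L^{O(1)}$ times. Each sampled path has $L^{O(1)}$ linear pieces in expectation, and is tested with $d$ calls to (O4) per piece. The expected running time is therefore $L^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Put $b_L=L(1+\bar\kappa)e^{-L/2}$. Run Algorithm~\ref{alg} for $L=L_1,2L_1,4L_1,\dots$, where $L_1$ is the least integer that is at least $\max\{L_0,d,C_1/\varepsilon\}$. Return the first $Z_L$ with $Z_L\ge2b_L$.

By \eqref{eq:main}, $\|Z_L-p\|_2\le C\max\{p,b_L\}/L$. Choose the absolute constant $C_1$ large enough. By Chebyshev's inequality and a union bound, with probability at least $7/8$,
\[
|Z_L-p|\le\tfrac\varepsilon2\max\{p,b_L\}\qquad\text{for all these }L .
\]
On this event the procedure cannot stop while $b_L>p$, so its output is within $\varepsilon p$ of $p$. It has stopped once $4b_L\le p$, which happens for some $L=O\big(L_1+\log((1+\bar\kappa)/p)\big)$. By Markov's inequality, the total time up to that level is $L^{O(1)}$ with probability at least $7/8$.

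(b) We use the randomization of \cite{RG}. Let $\mathcal T$ be independent of all runs, with $\P(\mathcal T\ge j)=2^{-j}$ for $j\ge0$, and set
\[
Z_L^*=Z_L+\sum_{j=1}^{\mathcal T}2^j\big(Z_{2^jL}-Z_{2^{j-1}L}\big).
\]
Let $\epsilon_L$ be the right side of \eqref{eq:main}. Then $\epsilon_{2^jL}\le2^{-j}\epsilon_L$, so the $j$th term, multiplied by $\one\{\mathcal T\ge j\}$, has $L^2$ norm at most $3\cdot2^{-j/2}\epsilon_L$. Hence the series converges in $L^2$, and $\|Z_L^*-p\|_2\le9\epsilon_L$. The expectations telescope to $\lim_j\E Z_{2^jL}=p$.

Let $j=\lceil\log_2(1/\theta)\rceil$. Then $\P(\mathcal T>j)\le\theta/2$, and the expected cost of levels $0,\dots,j$ is at most $(L/\theta)^{O(1)}$. Markov's inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}
We hide a small perturbation in one of $B$ groups of atoms, where $B$ is even. Let $z_j=10(B+j)$ for $1\le j\le B$, and let $a_0=10(3B+1)$. Then $z_j+z_{B+1-j}=a_0$. Given weights $w_j>0$ with $\sum_jw_j\le1$, define
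\[
\nu^0=\sum_{j=1}^Bw_j\big(\tfrac12\delta_{z_j-1}+\tfrac12\delta_{z_j+1}\big).
\]
For $1\le k\le B$, obtain $\nu^k$ by replacing the $k$th group with
\[
w_k\big(\tfrac18\delta_{z_k-2}+\tfrac34\delta_{z_k}+\tfrac18\delta_{z_k+2}\big).
\]
This preserves the mass and the first two moments of the group. Let $p_k$ be the target probability for the compound Poisson process with L\'evy measure $\nu^k$.

\medskip\noindent\emph{A call detects at most two perturbations.} The answer to (O2) at a threshold $y$ is the same for $\nu^0$ and $\nu^k$ unless $y\in[z_k-2,z_k+2]$. The inverse of the tail function at a level $m$ is the same unless $\sum_{j>k}w_j\le m<\sum_{j\ge k}w_j$. A call to (O1) involves one level, and a call to (O3) involves one threshold and then one level. Calls to (O4) do not depend on the L\'evy measure. So each call has the same answer for $\nu^0$ and $\nu^k$, for all but at most two values of $k$.

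Choose $k$ uniformly, and run the algorithm on $\nu^0$ and on $\nu^k$ with the same random numbers. If $Q$ is the expected number of calls on $\nu^0$, then the two outputs differ with probability at most $2Q/B$. Suppose that, for some $\pi\ge\eta$,
\begin{equation}\label{eq:gap}
p_0\le\pi/10\qquad\text{and}\qquad p_k\ge\pi\quad\text{for all }k\ge1 .
\end{equation}
Then the acceptable outputs for $\nu^0$ are at most $3\pi/8$, and those for $\nu^k$ are at least $\pi/2$. The outputs of an $\eta$-accurate algorithm therefore differ with probability at least $1/3$, and $Q\ge B/6$.

\medskip\noindent\emph{The target probabilities.} A single jump is smaller than $a_0$, and the sum of three or more jumps exceeds $a_0+5$. Under $\nu^0$, two jumps from groups $j$ and $j'$ sum to at most $a_0+2$ if $j+j'\le B+1$, and to at least $a_0+8$ otherwise. Under $\nu^k$, the path may have exactly two jumps, of sizes $z_k+2$ and $z_{B+1-k}+1$. They belong to different groups because $B$ is even. Hence, under $\nu^k$,
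\[
\P(X(1)=a_0+3)\ge e^{-1}\frac{w_kw_{B+1-k}}{16}\ge\frac{w_kw_{B+1-k}}{44}.
\]

For (b), take $w_j=1/B$ and $(a,a')=(a_0+2,a_0+5)$. Then $p_0=0$, and \eqref{eq:gap} holds with $\pi=1/(44B^2)$. The largest even $B$ with $\pi\ge\eta$ is of order $\eta^{-1/2}$.

For (a), take $a=a_0+2$ and $w_j=w\rho^j$, where $\rho=1/(1000B^2)$ and $w=\rho^{B+2}$. The total rate is at most $w$, and the supremum of the path is $X(1)$. Under $\nu^0$, the event needs at least three jumps, or two jumps with $j+j'\ge B+2$. Thus
\[
p_0\le w^3+B^2w^2\rho^{B+2}\le\frac{w^2\rho^{B+1}}{500}.
\]
So \eqref{eq:gap} holds with $\pi=w^2\rho^{B+1}/44$. Since $\log(1/\pi)=O(B\log B)$, we can take $B$ of order $\log(1/\eta)/\log\log(1/\eta)$ while keeping $\pi\ge\eta$.
\end{proof}

\end{document}
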